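\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\BB}{\mathbb B}
\newcommand{\I}{\mathbb I}
\newcommand{\n}{\mathbf n}
\newcommand{\tg}{\mathbf t}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

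\begin{document}

\title[Planar reflected Brownian motions and Dirichlet processes]{Dirichlet process decompositions of obliquely reflected Brownian motions in planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Obliquely reflected Brownian motions in a bounded Jordan domain $D$, with a measurable angle of reflection, are indexed by analytic functions $F$ with positive integrable real part. It is shown that if $D$ is a John domain, then every such process is a Dirichlet process, provided only that the reflection is not tangential along a whole arc. The same conclusion holds in every Jordan domain when the reflection is uniformly oblique. In both cases, the mean number of oscillations of size $r$ of the constraining term is comparable to $r^{-2}$ times the integral of $|F|$ over the $r$-neighborhood of the boundary, which determines the $p$-variation index. In every Jordan domain, the constraining term has integrable variation if and only if $F$ lies in the Smirnov class $E^1(D)$. Finally, outward cusps of every order are shown to carry reflected Brownian motions that are not Dirichlet processes.
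\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

This work shows that, in the plane, a simple geometric condition on the domain guarantees that obliquely reflected Brownian motion is the sum of a Brownian motion and a process of zero quadratic variation, whatever the regularity of the reflection. Such a sum is a Dirichlet process. Dirichlet processes satisfy an It\^o formula \cite{Fol1,Fol2}, and so provide a calculus for reflected diffusions whose constraining term has infinite variation.

Kang and Ramanan \cite{KR} raised the problem of deciding which reflected diffusions are semimartingales, and whether the others are Dirichlet processes. They obtained the Dirichlet property under a hypothesis that bounds moments of the constraining term by moments of the driving noise. This hypothesis holds when the extended Skorokhod map is Lipschitz continuous, and it covers some of the thorns of Burdzy and Toby \cite{BT}. They also asked how the roughness of the paths depends on the shape of the boundary \cite[Remark 5.4]{KR}.

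Other answers rely on a special geometry or on symmetry. In the wedge of Varadhan and Williams \cite{VW}, with parameter $\alpha<2$, Williams \cite{Wil} showed that the process is a semimartingale exactly when $\alpha<1$. For $1<\alpha<2$, Lakner, Reed and Zwart \cite{LRZ} used scaling and excursion theory to show that it is a Dirichlet process, whose constraining term has finite $p$-variation exactly when $p>\alpha$. The semimartingale property in cusps and thorns was studied in \cite{DT,BKR}. For normal reflection, Fukushima's decomposition \cite{FOT} applies, and the quasimartingale property was characterized by Chen, Fitzsimmons and Williams \cite{CFW}.

A far larger class of processes was constructed by Burdzy, Chen, Marshall and Ramanan \cite{BCMR}. The domain is any bounded simply connected planar domain, and the angle of reflection is any measurable function. The data can be encoded in one analytic function $F$, whose real part is the stationary density and whose imaginary part records rates of rotation. In this generality no Skorokhod map, scaling or symmetry is available. As far as we know, neither question of \cite{KR} has been answered for this class.

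The main result of this work (Theorem \ref{th-dir}) is that these processes are Dirichlet processes in every John domain bounded by a Jordan curve. The boundary may be fractal, and the reflection may be discontinuous everywhere and arbitrarily close to tangential. If the reflection is uniformly oblique, then no condition on the Jordan domain is needed. In both cases Theorem \ref{th-rough} gives a two-sided estimate for the oscillations of the constraining term at every small scale, and so answers the question about roughness. Theorem \ref{th-smg} characterizes integrable variation in an arbitrary Jordan domain. Theorem \ref{th-counter} shows that the John condition cannot be relaxed to allow an outward power cusp of any order. It also shows that the Dirichlet property fails for some of the valley-shaped domains of \cite[Section 2.4]{KR}.

The key step is a conformally invariant estimate (Lemma \ref{lem-key}). Map the domain to the disc so that a given point $w$ goes to the origin. Then the image of the process makes moves of a fixed size at rate at most $C|F(w)|$. In a John domain, every move along the boundary is visible from a point $w$ at the same scale, and the integral of $|F|$ is controlled by that of $\Re F$.

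Some of the tools are borrowed. The stationary density in smooth domains goes back to Harrison, Landau and Shepp \cite{HLS}. Straightening the reflection by a primitive of $1/F$ is an idea of Rogers \cite{Rog} and of Burdzy and Marshall \cite{BM}; Lemma \ref{lem-key} uses a truncated version of it. Section \ref{subs-gen} uses the forward--backward martingales of Lyons and Zheng \cite{LZ} and a condition of Kipnis--Varadhan type \cite{KV}. That part of Theorem \ref{th-dir} is close in spirit to Fukushima's decomposition for forms that satisfy a sector condition \cite{Kim}.

The processes are introduced in Section \ref{sec-class}, and the results are stated in Section \ref{sec-main}. Section \ref{sec-smg} contains the lower bounds and the proof of Theorem \ref{th-smg}. Theorems \ref{th-dir} and \ref{th-rough} are proved in Section \ref{sec-dir}, and Theorem \ref{th-counter} in Section \ref{sec-counter}. Two auxiliary results are proved in the appendices.

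\subsection{Notation}

The plane is identified with $\mathbb C$. Juxtaposition denotes the complex product, a dot denotes the inner product, and $\dbar=(\partial_x+i\partial_y)/2$. The unit disc is $\DD$, the closed disc with center $z$ and radius $r$ is $\BB(z,r)$, and $dA$ is area.

Throughout, $D$ is a bounded Jordan domain and $\delta(z)=\dist(z,\partial D)$. In integrals, sets such as $\{\delta\le r\}$ are subsets of $D$. Fix a conformal map $\varphi:\DD\to D$, which extends to a homeomorphism of the closures, and let
\[
w_0=\varphi(0),\qquad \psi=\varphi^{-1},\qquad \psi_w=\frac{\psi-\psi(w)}{1-\overline{\psi(w)}\psi},\quad w\in D.
\]
Positive constants $c$ and $C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. For $r>0$, fix $\chi_r\in C_c^\infty(D)$ with
$\I_{\{\delta\ge r\}}\le\chi_r\le\I_{\{\delta>r/2\}}$ and $|\nabla\chi_r|\le C/r$.

For a continuous path $x$, let $N_r(x;T)$ be the largest number of nonoverlapping intervals $[s,t]\subset[0,T]$ with $|x(t)-x(s)|>r$, and let $N_r(x)=N_r(x;1)$. Let $\Var_p(x)$ be the supremum of $\sum|x(t_{i+1})-x(t_i)|^p$ over partitions of $[0,1]$, and let $\Var=\Var_1$. These functionals are lower semicontinuous under uniform convergence. Moreover, $N_{r+r'}(x+y;T)\le N_r(x;T)+N_{r'}(y;T)$, and
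\begin{equation}\label{eq-var}
r^pN_r(x)\le \Var_p(x)\le\int_0^\infty p\rho^{p-1}N_\rho(x)\,d\rho .
\end{equation}
If $M$ is a continuous local martingale and $\langle M\rangle$ is the sum of the brackets of its components, then
\begin{equation}\label{eq-mart}
\E N_r(M;T)\le 4r^{-2}\,\E\langle M\rangle(T).
\end{equation}
Indeed, each counted interval $(s,t]$ contains one of the successive stopping times at which $M$ has moved by $r/2$.

\section{The class of reflected Brownian motions}\label{sec-class}

\subsection{Reflection data and main assumptions}

A \emph{reflection datum} is an analytic function $F$ on $D$ with $h=\Re F>0$. Its \emph{angle of reflection} is the bounded harmonic function $\theta=-\arg F$. We also write $\theta$ for the almost everywhere defined boundary values of $\theta\circ\varphi$.

Every measurable $\theta:\partial\DD\to[-\pi/2,\pi/2]$, other than the constants $\pm\pi/2$, arises in this way. One takes $F\circ\varphi=\kappa\exp(\tilde\theta-i\theta)$, where $\kappa>0$ and $\tilde\theta$ is the conjugate of the harmonic extension of $\theta$; see \cite[Section 2]{BCMR}. On a smooth boundary, with inward unit normal $\n$ and tangent $\tg=-i\n$, the direction of reflection is
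\[
F\n/h=\n+(\tan\theta)\,\tg .
\]
The following two assumptions are in force throughout.

\begin{ass}\label{as-int}
The function $h$ is integrable, and it is normalized so that $\int_Dh\,dA=1$.
\end{ass}

\begin{ass}\label{as-arc}
There is no arc of $\partial\DD$ on which $\theta=\pi/2$ a.e., and none on which $\theta=-\pi/2$ a.e.
\end{ass}

Assumption \ref{as-int} allows $h$ to be a stationary density. Assumption \ref{as-arc} excludes sliding along an arc at infinite speed, which would produce jumps. The reflection is called \emph{uniformly oblique} if $\sup|\theta|<\pi/2$, that is, if $|F|\le Ch$.

\subsection{Construction from smooth domains}

Fix $\rho_n\uparrow1$, and let $D_n=\varphi(\rho_n\DD)$ and $c_n=(\int_{D_n}h\,dA)^{-1}$. Let $B$ be a planar Brownian motion. Let $Z^n$ be the solution in $\overline{D}_n$ of
\[
Z^n=Z^n(0)+B+Y^n,\qquad Y^n(t)=\int_0^t\frac{F\n}{h}(Z^n)\,dL^n,
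\]
where $L^n$ is nondecreasing and increases only when $Z^n\in\partial D_n$. The initial point is independent of $B$ and has density $c_nh$ on $D_n$. The data are smooth, so there is a unique strong solution \cite{DI}. The next two results are proved in the appendices.

\begin{lemma}\label{lem-smooth}
The process $Z^n$ is stationary and, for every continuous $v$,
\begin{equation}\label{eq-revuz}
\E\int_0^Tv(Z^n)\,dL^n=\frac{c_nT}{2}\int_{\partial D_n}vh\,|dz|.
\end{equation}
On $[0,T]$, the process $\hat Z(t)=Z^n(T-t)$ satisfies
\begin{equation}\label{eq-rev}
d\hat Z=d\hat B+\frac{2\dbar h}{h}(\hat Z)\,dt+\frac{\bar F\n}{h}(\hat Z)\,d\hat L,
\end{equation}
where $\hat L(t)=L^n(T)-L^n(T-t)$ and $\hat B$ is a Brownian motion in the filtration of $\hat Z$.
\end{lemma}

\begin{prop}\label{prop-tight}
The sequence $\{Z^n\}$ is tight in the space of continuous paths. For each $r>0$, the random variables $N_r(Z^n)$ are uniformly integrable.
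\end{prop}

\begin{defn}
If $(Z,B)$ is a subsequential weak limit of $(Z^n,B)$, then $Z$ is called a \emph{reflected Brownian motion with data $(D,F)$}. Its \emph{constraining term} is $Y=Z-Z(0)-B$.
\end{defn}

From now on we work along such a subsequence. The process $Z$ is continuous and stationary, with marginal law $h\,dA$ on $D$. The process $B$ is a Brownian motion in the filtration of $(Z,B)$. The process $Y$ has stationary increments, and it is constant on every time interval during which $Z$ stays in $D$. All of this is inherited from $Z^n$.

Approximation by smooth domains is one of the ways in which the Markov process of \cite{BCMR} is obtained. We will not need uniqueness of the limit: all results hold for every subsequential limit.

\begin{remark}\label{rem-start}
Suppose instead that the approximations start from a point $z\in D$. Consider the event that they stay in a fixed small disc around $z$ until time $\eps$. Its probability tends to one as $\eps\to0$, and on it $Y^n=0$ on $[0,\eps]$. On this event, the law of the path after time $\eps$ has a bounded density with respect to the stationary law, uniformly in $n$. Hence zero quadratic variation and almost sure finiteness of the $p$-variation carry over to every interior starting point.
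\end{remark}

\subsection{Motivating examples}

The size of $F$ near the boundary will be measured by
\[
m(r)=\int_{\{\delta\le r\}}|F|\,dA .
\]

\begin{example}\label{ex-wedge}
Let $D=\{0<|z|<1,\ 0<\arg z<\xi\}$ with $\xi<2\pi$. Let $|\theta_1|,|\theta_2|<\pi/2$, $\alpha=(\theta_1+\theta_2)/\xi$ and $F=\kappa e^{i\theta_1}z^{-\alpha}$. On the two sides, this is the reflection of \cite{VW}. Assumption \ref{as-int} is the condition $\alpha<2$. The function $m(r)$ is of order $r$ if $\alpha<1$, of order $r\log(1/r)$ if $\alpha=1$, and of order $r^{2-\alpha}$ if $1<\alpha<2$.
\end{example}

\begin{example}\label{ex-cusp}
Let $\beta>1$ and $a=1/(\beta-1)$. For large $u_0$, let
\[
G_\beta=\{\omega^{-a}:\ \Re\omega>u_0,\ |\Im\omega|<1\}.
\]
Near the origin this is an outward cusp, $|y|<(a+o(1))x^\beta$. The datum $F=\kappa z^{-\beta}$ is uniformly oblique. It is a real multiple of $d\omega/dz$, so the reflection on both sides is perpendicular to the axis, as in the thorns of \cite{BT}. Here $m(r)\asymp r^{1/\beta}$.
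\end{example}

\begin{example}\label{ex-snow}
If $D$ is the von Koch snowflake and the angle is constant, then $F$ is constant and $m(r)\asymp r^{2-d}$, with $d=\log4/\log3$.
\end{example}

\section{Statement of main results}\label{sec-main}

The first result identifies when $Z=Z(0)+B+Y$ is a Skorokhod decomposition with an integrable boundary term. The Smirnov class $E^1(D)$ consists of the analytic functions $F$ with $\sup_n\int_{\partial D_n}|F|\,|dz|<\infty$.

\begin{theorem}\label{th-smg}
In any bounded Jordan domain, the following are equivalent:
\begin{enumerate}
\item $\E\Var(Y)<\infty$;
\item $F\in E^1(D)$;
\item $m(r)=O(r)$ as $r\to0$.
\end{enumerate}
\end{theorem}

For constant $F$, condition (2) says that $\partial D$ is rectifiable. When the conditions fail, one turns to the following weaker notion, which we take in the form used in \cite{KR}.

\begin{defn}
A continuous process $A$ has \emph{zero energy} if, for every $T$, the sums $\sum|A(t_{i+1})-A(t_i)|^2$ over partitions of $[0,T]$ tend to zero in probability as the mesh tends to zero. A \emph{Dirichlet process} is the sum of a local martingale and a continuous adapted process of zero energy.
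\end{defn}

The domain $D$ is a \emph{John domain} if there is a constant $C$ such that every straight crosscut $[z,z']$ has, on one of its two sides, a component of diameter at most $C|z-z'|$. Lipschitz domains, quasidisks and domains whose only singularities are inward cusps are John domains. The domains $G_\beta$ are not.

\begin{theorem}\label{th-dir}
Suppose that one of the following holds:
\begin{enumerate}
\item $D$ is a John domain;
\item $\int_D|F|^2/h\,dA<\infty$, as is the case when the reflection is uniformly oblique.
\end{enumerate}
Then, for every $T$, $\E\sum|Y(t_{i+1})-Y(t_i)|^2\to0$ as the mesh of the partition of $[0,T]$ tends to zero. In particular, $Z$ is a Dirichlet process.
\end{theorem}

In the setting of Theorem \ref{th-dir}, $Y$ can have no martingale part. The conditions of Theorem \ref{th-smg} are then equivalent to $Z$ being a quasimartingale. The next result describes $Y$ at every small scale.

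\begin{theorem}\label{th-rough}
Suppose that $D$ is a John domain or that the reflection is uniformly oblique. Then, for all small $r$,
\[
\E N_r(Y)\asymp\frac1{r^2}\int_{\{\delta\le r\}}|F|\,dA .
\]
\end{theorem}

\begin{cor}\label{cor-pvar}
Under the hypothesis of Theorem \ref{th-rough}, let $1<p<2$. If $\int_D|F|\,\delta^{p-2}\,dA<\infty$, then $\E\Var_p(Y)<\infty$. Conversely, if $\E\Var_p(Y)<\infty$, then $\int_D|F|\,\delta^{p'-2}\,dA<\infty$ for every $p'>p$.
\end{cor}

The critical value of $p$ is therefore $\max(1,\alpha)$ in Example \ref{ex-wedge}, in agreement with \cite{LRZ}. It is $2-1/\beta$ in Example \ref{ex-cusp} and $\log4/\log3$ in Example \ref{ex-snow}. The last result shows that the hypotheses of Theorem \ref{th-dir} cannot both be dropped.

\begin{theorem}\label{th-counter}
\leavevmode
\begin{enumerate}
\item For every $\beta>1$ there is a reflection datum on $G_\beta$, satisfying Assumptions \ref{as-int} and \ref{as-arc}, for which $Z$ is not a Dirichlet process. Its angle is continuous and nontangential away from the tip.
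\item The horizontally reflected Brownian motion of \cite{BT} and \cite[Section 2.4]{KR} in the valley $\{y\ge0,\ |x-y\sin(1/y)|\le y/10\}$, started at the tip, is not a Dirichlet process.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not obtain a necessary and sufficient condition for the Dirichlet property of an individual pair $(D,F)$ in an arbitrary Jordan domain. Also, the lower bounds in Theorems \ref{th-smg} and \ref{th-rough} concern expectations. A singularity of $F$ on a set that $Z$ never visits can make the mean variation infinite while the variation itself stays finite.
\end{remark}

\section{Lower bounds and the semimartingale property}\label{sec-smg}

The key step in this section is the following estimate, which holds in every Jordan domain.

\begin{prop}\label{prop-lower}
For $0<r\le1/5$,
\[
\int_{\{\delta\le r\}}h\,dA+\int_{\{r\le\delta\le2r\}}|F|\,dA\le Cr^2\bigl(1+\E N_{r/10}(Y)\bigr).
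\]
\end{prop}

The real and imaginary parts of $F$ are treated separately. The real part measures the time spent near the boundary, and the imaginary part measures rotation.

\subsection{Time spent near the boundary}

\begin{lemma}\label{lem-loop}
For $0<r\le1$, we have $\int_{\{\delta\le r\}}h\,dA\le Cr^2\,\E N_{r/4}(Y)$.
\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to\mathbb C$ be a polygonal path from $0$ that traverses each of the four segments $\{\pm3\}\times[-5,5]$ and $[-5,5]\times\{\pm3\}$. Any path within uniform distance $1/2$ of $\gamma$ separates the square $(-2,2)^2$ from infinity.

Fix $s$. Consider the event that $\delta(Z(s))\le r$ and
\[
\bigl|r^{-1}\bigl(B(s+r^2t)-B(s)\bigr)-\gamma(t)\bigr|<1/4\quad\text{for all }t\in[0,1].
\]
By independence and scaling, it has probability $c\int_{\{\delta\le r\}}h\,dA$, with an absolute $c>0$. Suppose that it occurs and that $|Y-Y(s)|\le r/4$ on $[s,s+r^2]$. Then the range of $Z$ separates $Z(s)+r(-2,2)^2$ from infinity. This open square meets $\partial D$, and hence meets $\mathbb C\setminus\overline D$. That is impossible, because $\mathbb C\setminus\overline D$ is connected, unbounded and disjoint from the range of $Z$.

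So on this event $Y$ has an increment larger than $r/4$ within $[s,s+r^2]$. Sum over $s=jr^2$ with $0\le j<\lfloor r^{-2}\rfloor$.
\end{proof}

\subsection{Rotation}

Fix $r$, and take $n$ so large that $\{\delta\ge r/4\}\subset D_n$. For $w$ with $r\le\delta(w)\le2r$, let $J_w(T)$ be the largest number of nonoverlapping intervals in $[0,T]$ on which $Z^n$ stays in $\BB(w,3r)$ and has an increment of modulus at least $r/4$.

\begin{lemma}\label{lem-rot}
There are an absolute constant $C$ and a constant $K=K(n,w,r)$ such that
\[
T|\Im F(w)|\le C\,\E J_w(T)+K\quad\text{for all }T.
\]
\end{lemma}

\begin{proof}
Let $\sigma_1$ be the first time that $|Z^n-w|\ge r/2$. Recursively, let $\tau_j$ be the first time after $\sigma_j$ that $|Z^n-w|=r/4$, and let $\sigma_{j+1}$ be the first time after $\tau_j$ that $|Z^n-w|=r/2$. On each $[\sigma_j,\tau_j]$, let $\Theta$ be a continuous branch of $\arg(Z^n-w)$, and put
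\[
\Sigma(T)=\sum_j\bigl(\Theta(\tau_j\wedge T)-\Theta(\sigma_j\wedge T)\bigr).
\]
The process $Y^n$ is constant off these intervals. By It\^o's formula, $\Sigma(T)$ is therefore the sum of $\Im\int_0^T(Z^n-w)^{-1}dY^n$ and a Brownian integral with bounded integrand. Since $\n\,|dz|=i\,dz$, formula \eqref{eq-revuz} and Cauchy's formula give
\begin{equation}\label{eq-wind}
\E\Sigma(T)=\frac{c_nT}{2}\,\Im\int_{\partial D_n}\frac{iF(z)}{z-w}\,dz=-\pi c_nT\,\Im F(w).
\end{equation}

We now bound $\Sigma(T)$ pathwise. During $[\sigma_j,\tau_j]$ the path lies in the closed annular region $\{z\in\overline D_n:|z-w|\ge r/4\}$. Let $S$ be the part, in this region, of the segment from $w$ to a nearest point of $\partial D_n$. Then $S\subset\BB(w,2r)$. In the universal cover of the region, the lifts $S_k$, $k\in\mathbb Z$, of $S$ are ordered crosscuts, and we may normalize $\Theta$ to equal $2\pi k$ on $S_k$. Between $S_k$ and $S_{k+1}$, the quantity $|\Theta-2\pi k|$ is bounded by a constant $K'$, by compactness. It is at most $2\pi$ at points with $|z-w|\le r/2$.

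It follows that a piece of path on $[\sigma_j,\tau_j]$ that meets $\ell$ lifts changes $\Theta$ by at most $2\pi(\ell+1)$, provided both of its endpoints lie in $\BB(w,r/2)$. Only the first and the last piece can fail this proviso, and together they add an error of at most $4K'$.

To pass from one lift to the next, the path must leave the open disc of radius $r/4$ around its starting point on $S$, since that disc does not contain $w$. This produces an interval counted by $J_w(T)$. Each completed interval $[\tau_j,\sigma_{j+1}]$ is also counted by $J_w(T)$, so there are at most $J_w(T)+1$ pieces. Hence $|\Sigma(T)|\le C(J_w(T)+1)+4K'$. Compare this with \eqref{eq-wind}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lower}]
Consider finitely many points $w$ with $r\le\delta(w)\le2r$, at mutual distances greater than $6r$. The intervals counted by the different $J_w(T)$ are disjoint, and $\delta(Z^n)\le5r$ on each of them. With $B'=\int\I_{\{\delta(Z^n)\le5r\}}\,dB$, we therefore have
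\[
\sum_wJ_w(T)\le N_{r/9}(Y^n;T)+N_{r/9}(B';T).
\]
For integer $T$, stationarity gives $\E N_{r/9}(Y^n;T)\le T(1+\E N_{r/9}(Y^n))$. Apply Lemma \ref{lem-rot} and \eqref{eq-mart}, divide by $T$ and let $T\to\infty$. This yields
\[
\sum_w|\Im F(w)|\le C\Bigl(1+\E N_{r/9}(Y^n)+c_nr^{-2}\int_{\{\delta\le5r\}}h\,dA\Bigr).
\]
By Proposition \ref{prop-tight}, the variables $N_{r/9}(Y^n)\le N_{r/18}(Z^n)+N_{r/18}(B)$ are uniformly integrable. The Skorokhod representation then gives $\limsup_n\E N_{r/9}(Y^n)\le\E N_{r/10}(Y)$. Together with Lemma \ref{lem-loop} at scale $5r$, this shows that
\[
\sum_w|\Im F(w)|\le C\bigl(1+\E N_{r/10}(Y)\bigr).
\]

Now cover the compact set $\{r\le\delta\le2r\}$ by closed grid squares of side $r$. In each square, choose a point of this set at which $|\Im F|$ is largest. These points split into $64$ families with mutual distances greater than $6r$. This bounds the integral of $|\Im F|$ over the set, and Lemma \ref{lem-loop} bounds the integrals of $h$.
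\end{proof}

\subsection{Proof of Theorem \ref{th-smg}}

By \eqref{eq-revuz}, $\E\Var(Y^n)=\frac{c_n}{2}\int_{\partial D_n}|F|\,|dz|$. So (2) implies (1), by lower semicontinuity and Fatou's lemma.

If (1) holds, then \eqref{eq-var} and Proposition \ref{prop-lower} give $\int_{\{r\le\delta\le2r\}}|F|\,dA\le Cr$. Summing over dyadic scales yields (3).

Suppose that (3) holds. Write $g=(F\circ\varphi)\varphi'=\sum_kg_k\zeta^k$, with $g_k=0$ for $k<0$. For small $r$ and every $k\in\mathbb Z$, Stokes' formula gives
\[
-\frac1\pi\int_D\psi^{-k-1}F\,\dbar\chi_r\,dA=\frac1{2\pi i}\oint\psi^{-k-1}F\,dz=g_k,
\]
where the contour is a small circle around $w_0$. By (3), the measures $-\pi^{-1}\psi^{-1}F\,\dbar\chi_r\,dA$ have bounded total variation as $r\to0$; here $\psi^{-1}$ means $1/\psi$. Their images under $\psi$ thus have a weak limit point $\nu$, which is carried by $\partial\DD$ and satisfies $\int\zeta^{-k}d\nu=g_k$ for all $k$. Hence $g$ is the Poisson integral of $\nu$, and $\int_{\partial D_n}|F|\,|dz|\le2\pi\|\nu\|$. This is (2).\qed

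\section{Dirichlet process characterization}\label{sec-dir}

\subsection{A conformally invariant estimate}

The next lemma needs no assumption on the geometry of $D$. Put
\[
N^w(T)=N_{1/13}\bigl(\psi_w(Z);T\bigr).
\]

\begin{lemma}\label{lem-key}
There is an absolute constant $C$ such that $\E N^w(T)\le CT|F(w)|$ for all $w\in D$ and $T>0$.
\end{lemma}

\begin{proof}
Let $f=(F\circ\psi_w^{-1})/|F(w)|$ and define
\[
\Psi(\zeta)=\int_0^\zeta\frac{d\zeta'}{1+f(\zeta')},\qquad\zeta\in\DD.
\]
Since $\Re f>0$ and $|f(0)|=1$, we have
\[
|\Psi'|\le1,\qquad|f\Psi'|\le1,\qquad\Re\Psi'>0,\qquad\Re\Psi'(0)=1/2.
\]
Harnack's inequality gives $\Re\Psi'(\zeta)\ge(1-|\zeta|^2)/8$. At $\zeta=(1-t)\zeta_1+t\zeta_2$ we have $1-|\zeta|^2\ge t(1-t)|\zeta_1-\zeta_2|^2$. Integrating along this segment shows that
\begin{equation}\label{eq-cube}
|\Psi(\zeta_1)-\Psi(\zeta_2)|\ge|\zeta_1-\zeta_2|^3/48,\qquad\zeta_1,\zeta_2\in\DD .
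\end{equation}

The function $H=\Psi\circ\psi_w$ is analytic. By It\^o's formula, $H(Z^n)=H(Z^n(0))+M+V$, where $M=\int H'(Z^n)\,dB$ and $V=\int H'(Z^n)\,dY^n$. Stationarity and the mean value property give
\[
\E\langle M\rangle(T)\le2c_nT\int_D|\psi_w'|^2h\,dA=2\pi c_nT\,h(w).
\]
Next, $|H'F|\le|F(w)|\,|\psi_w'|$, and $\psi_w(\partial D_n)$ is a circle inside $\DD$. So by \eqref{eq-revuz}, the mean variation of $V$ on $[0,T]$ equals
\[
\frac{c_nT}{2}\int_{\partial D_n}|H'F|\,|dz|\le\pi c_nT\,|F(w)|.
\]
Let $\eta=13^{-3}/96$. By \eqref{eq-cube}, $N_{1/13}(\psi_w(Z^n);T)\le N_\eta(M;T)+N_\eta(V;T)$. By \eqref{eq-mart} and the two bounds above, this has mean at most $Cc_nT|F(w)|$. Since $\psi_w$ is continuous on $\overline D$, lower semicontinuity and Fatou's lemma complete the proof.
\end{proof}

\subsection{Geometry of John domains}

By Koebe's theorem, the hyperbolic metric of $D$ is comparable to $|dz|/\delta$. The Schwarz--Pick lemma gives $|F'|\le Ch/\delta$. Hence, if $z$ and $z'$ are within a bounded hyperbolic distance, then
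\begin{equation}\label{eq-harnack}
\delta(z)\asymp\delta(z'),\quad h(z)\asymp h(z'),\quad|F(z)|\asymp|F(z')|,\quad|F(z)-F(z')|\le Ch(z).
\end{equation}

Let $\W$ be the set of points $\varphi(\zeta_{k,j})$, where $\zeta_{k,j}=(1-2^{-k})e^{i\pi j2^{-k}}$, $k\ge0$ and $j\in\mathbb Z$. These points are uniformly separated in the hyperbolic metric. So for $g=h$ or $g=|F|$,
\begin{equation}\label{eq-sum}
\sum_{w\in\W:\ r_1\le\delta(w)\le r_2}\delta(w)^2g(w)\le C\int_{\{r_1/2\le\delta\le2r_2\}}g\,dA .
\end{equation}
To $w=\varphi(\zeta_{k,j})$ associate the box
\[
Q(w)=\varphi\bigl(\{\rho e^{i\vartheta}:\ 1-2^{-k}\le\rho\le1,\ |\vartheta-\pi j2^{-k}|\le\pi2^{-k}\}\bigr),
\]
so that $Q(w_0)=\overline D$. In the rest of this subsection and the next, $D$ is a John domain. The only property that we use is the following \cite[Theorem 5.2]{Pom}: there is $C_J\ge1$ such that
\begin{equation}\label{eq-john}
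\diam Q(w)\le C_J\,\delta(w),\qquad w\in\W .
\end{equation}

The \emph{chain} of a point $z=\varphi(\rho e^{i\vartheta})\in\overline D$ is the sequence $w_0,w_1,\dots$ defined as follows. For each $k$ with $1-2^{-k}\le\rho$, let $w_k=\varphi(\zeta_{k,j})$, where $\pi j2^{-k}$ is nearest to $\vartheta$. Then $z\in Q(w_k)$, and consecutive points of the chain are within a bounded hyperbolic distance. If $z\in D$, the last point is within a bounded hyperbolic distance of $z$. If $z\in\partial D$, then $w_k\to z$.

\begin{lemma}\label{lem-view}
Let $z\in\partial D$, $z'\in\overline D$ and $0<r\le|z-z'|$. Then there is $w\in\W$ with $cr\le\delta(w)\le r$ and $|\psi_w(z)-\psi_w(z')|>1/13$.
\end{lemma}

\begin{proof}
Let $w=w_k$ be the first point in the chain of $z$ with $C_J\delta(w)<r$. Since $C_J\delta(w_0)\ge\diam D\ge r$, we have $k\ge1$. Hence $\delta(w)\ge cr$, by \eqref{eq-harnack}. By \eqref{eq-john}, $z'\notin Q(w)$.

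Write $\zeta=\psi(w)$, $\xi=\psi(z)$ and $\xi'=\psi(z')$. The argument of $\xi$ is within $\pi2^{-k-1}$ of that of $\zeta$. So $|1-\bar\zeta\xi|\le3\cdot2^{-k}$ and, since $z'\notin Q(w)$, also $|\xi-\xi'|\ge2^{-k}$. Consequently $|1-\bar\zeta\xi'|\le4|\xi-\xi'|$, and
\[
|\psi_w(z)-\psi_w(z')|=\frac{(1-|\zeta|^2)\,|\xi-\xi'|}{|1-\bar\zeta\xi|\,|1-\bar\zeta\xi'|}\ge\frac1{12}.\qedhere
\]
\end{proof}

The next lemma is a local form of the Hardy--Littlewood bound for conjugate functions in area norms.

\begin{lemma}\label{lem-conj}
For $r<\delta(w_0)$,
\[
m(r)\le C\int_{\{\delta\le Cr\}}h\,dA+C\int_{\{cr\le\delta\le Cr\}}|F|\,dA .
\]
In particular, $\int_D|F|\,dA<\infty$.
\end{lemma}

\begin{proof}
Let $z\in D$ with $\delta(z)\le r$, and let $w_l$ be the last point in the chain of $z$ with $\delta(w_l)>r$. By \eqref{eq-harnack}, $\delta(w_l)\le Cr$ and $|F(z)|\le|F(w_l)|+C\sum_{k\ge l}h(w_k)$. Therefore
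\[
|F(z)|\le\sum_{w\in\W:\ r<\delta(w)\le Cr}|F(w)|\,\I_{Q(w)}(z)+C\sum_{w\in\W:\ \delta(w)\le Cr}h(w)\,\I_{Q(w)}(z).
\]
By \eqref{eq-john}, the area of $Q(w)$ is at most $C\delta(w)^2$. Integrate over $z$ and apply \eqref{eq-sum}. The last assertion follows from Assumption \ref{as-int}, because $\{\delta\ge cr\}$ is a compact subset of $D$.
\end{proof}

\subsection{The decomposition in a John domain}

\begin{proof}[Proof of Theorem \ref{th-dir} under condition (1)]
By Lemma \ref{lem-key}, \eqref{eq-sum} and Lemma \ref{lem-conj},
\begin{equation}\label{eq-total}
\E\sum_{w\in\W}\delta(w)^2N^w(T)\le CT\int_D|F|\,dA<\infty .
\end{equation}
Fix a partition of $[0,T]$ with mesh $\Delta$. Let $\mathcal I$ be the set of indices $i$ such that $Z$ meets $\partial D$ during $[t_i,t_{i+1}]$. For $i\in\mathcal I$, let $s_i$ and $s_i'$ be the first and last such times. Since $Y$ is constant while $Z\in D$,
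\[
\sum_i|Y(t_{i+1})-Y(t_i)|^2\le2\sum_{i\in\mathcal I}|Z(s_i')-Z(s_i)|^2+2\sum_{i\in\mathcal I}|B(s_i')-B(s_i)|^2 .
\]

Apply Lemma \ref{lem-view} to each nonzero term of the first sum on the right, with $r=|Z(s_i')-Z(s_i)|$. It assigns to $i$ a point $w$ with $cr\le\delta(w)\le r$, for which $[s_i,s_i']$ is counted by $N^w(T)$. So this sum is at most
\[
C\sum_{w\in\W:\ \delta(w)\le\varpi(\Delta)}\delta(w)^2N^w(T),
\]
where $\varpi$ is the modulus of continuity of $Z$ on $[0,T]$. Its mean tends to zero with $\Delta$, by \eqref{eq-total} and dominated convergence.

By the Cauchy--Schwarz inequality and stationarity, the mean of the second sum is at most
\[
C\sum_i(t_{i+1}-t_i)\,\PP(i\in\mathcal I)^{1/2}\le CT\,\PP\bigl(Z\text{ meets }\partial D\text{ during }[0,\Delta]\bigr)^{1/2}.
\]
This also tends to zero, because $Z(0)\in D$ almost surely.
\end{proof}

\begin{prop}\label{prop-upJ}
If $D$ is a John domain, then $r^2\,\E N_r(Y)\le Cm(2r)$.
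\end{prop}

\begin{proof}
Let $[s,t]$ be an interval with $|Y(t)-Y(s)|>r$. After shrinking it, we may assume that $Z(s)\in\partial D$. If $Z$ leaves $\BB(Z(s),r/2)$ during $[s,t]$, then Lemma \ref{lem-view} shows that a subinterval is counted by $N^w(1)$ for some $w\in\W$ with $cr\le\delta(w)\le r$. Otherwise $\delta(Z)\le r$ on $[s,t]$ and $|B(t)-B(s)|>r/2$. Thus, with $B'=\int\I_{\{\delta(Z)\le r\}}\,dB$,
\[
N_r(Y)\le\sum_{w\in\W:\ cr\le\delta(w)\le r}N^w(1)+N_{r/2}(B').
\]
Take expectations and use Lemma \ref{lem-key}, \eqref{eq-sum} and \eqref{eq-mart}.
\end{proof}

\subsection{The decomposition in a general domain}\label{subs-gen}

Here $D$ is any bounded Jordan domain. Put $q(r)=\int_{\{\delta\le r\}}|F|^2/h\,dA$.

\begin{prop}\label{prop-upG}
For every $r>0$ there is $C_r<\infty$ such that, for all $t>0$,
\[
\E|Y(t)|^2\le Ct\,q(r)+C_rt^2\qquad\text{and}\qquad r^2\,\E N_r(Y)\le Cq(r).
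\]
\end{prop}

\begin{proof}
Take $n$ so large that $\chi_r$ vanishes on $\partial D_n$, and let $v=(1-\chi_r)F/h$. Fix $T$, and let $\hat Z$ and $\hat B$ be as in Lemma \ref{lem-smooth}. Comparing left and right Riemann sums gives, for $t\le T$,
\[
\int_0^tv(Z^n)\,dZ^n+\int_{T-t}^Tv(\hat Z)\,d\hat Z=-2\int_0^t\dbar v(Z^n)\,ds .
\]
Substitute the equation for $Z^n$ and \eqref{eq-rev}. Since $F+\bar F=2h$, the two boundary terms add up to $2\int_0^t(v\n)(Z^n)\,dL^n=2Y^n(t)$. Since $F$ is analytic, $\dbar(vh)=-F\,\dbar\chi_r$. We obtain
\[
Y^n(t)=\int_0^t\frac{F\,\dbar\chi_r}{h}(Z^n)\,ds-\frac12M(t)-\frac12\bigl(\hat M(T)-\hat M(T-t)\bigr),
\]
where $M=\int v(Z^n)\,dB$ and $\hat M=\int v(\hat Z)\,d\hat B$.

Each of $M$ and $\hat M$ is a martingale in its own filtration. The mean increment of its bracket over an interval of length $t$ is at most $2c_nt\,q(r)$. The first term on the right is Lipschitz in $t$, with a constant that depends on $r$ but not on $n$. Its mean variation on $[0,1]$ is at most $Cc_nm(r)/r\le Cc_nq(r)/r$. Both bounds now follow for $Y^n$, the second by \eqref{eq-var} and \eqref{eq-mart}. They pass to the limit by Fatou's lemma.
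\end{proof}

\begin{proof}[Proof of Theorem \ref{th-dir} under condition (2)]
The increments of $Y$ are stationary. By Proposition \ref{prop-upG}, the mean quadratic sum over a partition of $[0,T]$ with mesh $\Delta$ is at most $CTq(r)+C_rT\Delta$. Let $\Delta\to0$ and then $r\to0$.
\end{proof}

\subsection{Proofs of Theorem \ref{th-rough} and Corollary \ref{cor-pvar}}

We first show that $m(2r)\le Cm(r)$. Let $r<\delta(z)\le2r$, and move $z$ towards a nearest boundary point until it reaches a point $z'$ with $\delta(z')=r/2$. By \eqref{eq-harnack},
\[
|F(z)|\le Cr^{-2}\int_{\BB(z',r/4)}|F|\,dA\le Cr^{-2}\int_{\BB(z,2r)\cap\{\delta\le r\}}|F|\,dA .
\]
Integrating over $z$ proves the claim.

The upper bound in Theorem \ref{th-rough} now follows from Proposition \ref{prop-upJ} in a John domain. For uniformly oblique reflection it follows from Proposition \ref{prop-upG}, since then $q\le Cm$.

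For the lower bound, combine Proposition \ref{prop-lower} with Lemma \ref{lem-conj} in a John domain, and with $|F|\le Ch$ for uniformly oblique reflection. In both cases $m(r)\le Cr^2(1+\E N_{cr}(Y))$ for small $r$, with $c\le 1$. Replace $r$ by $r/c$ and use that $m$ is increasing. Since $Z$ is bounded, $Y$ is nonconstant on $[0,1]$ with positive probability. So $\E N_r(Y)\to\infty$ as $r\to0$, and the term $1$ can be dropped. This proves Theorem \ref{th-rough}.

For the corollary, Fubini's theorem gives
\[
\int_0^\infty r^{p-3}m(r)\,dr=\frac1{2-p}\int_D|F|\,\delta^{p-2}\,dA .
\]
For $r>2\diam D$ we have $\E N_r(Y)\le\E N_{r/2}(B)\le Cr^{-2}$. The first assertion therefore follows from Theorem \ref{th-rough} and the upper bound in \eqref{eq-var}. If $\E\Var_p(Y)<\infty$, then the lower bound in \eqref{eq-var} gives $m(r)\le Cr^{2-p}$ for small $r$. This implies the second assertion.\qed

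\section{Reflected Brownian motions that are not Dirichlet processes}\label{sec-counter}

The quadratic sums of a Dirichlet process are bounded in probability as the mesh tends to zero. We show that this fails in both parts of Theorem \ref{th-counter}.

\subsection{Outward cusps}

Use the coordinate $\omega$ of Example \ref{ex-cusp}, and write $u=\Re\omega$. Fix $b>1/2$ and define
\[
\Xi(\omega)=\omega^{-b}+i\omega^{1/2-b},\qquad F=-\kappa/\Xi'(\omega),\qquad\xi=\Re\Xi .
\]
For large $u_0$ we have $\Re(-\Xi')\asymp u^{-b-1}$ and $|\Xi'|\asymp u^{-b-1/2}$. So $F$ is a reflection datum whose angle is continuous and nontangential away from the tip, and
\[
h\asymp u^b,\qquad|F|^2/h\asymp u^{b+1},\qquad|dz/d\omega|^2\asymp u^{-2a-2}.
\]
Thus $h$ is integrable if and only if $b<2a+1$, and condition (2) of Theorem \ref{th-dir} holds if and only if $b<2a$. We show that $Z$ is not a Dirichlet process when
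\[
\max(2a,1/2)<b<2a+1 .
\]
In particular, that condition locates the threshold correctly in this family.

Put $\gamma=(2a+1)/b$. As $u\to\infty$, we have $\xi=u^{-b}(1+o(1))$. Hence, near the tip,
\begin{equation}\label{eq-asym}
|z|=\xi^{a/b}(1+o(1)),\qquad|\nabla\xi|^2\asymp\xi^{2-\gamma},\qquad\int_{\{\eps\le\xi\le2\eps\}}h\,dA\asymp\eps^{\gamma-1},
\end{equation}
where the gradient is taken in $z$. Also $\int_D|\nabla\xi|^2h\,dA<\infty$.

On the two sides of the cusp, $\nabla\xi\cdot F\n=-\kappa\Re(\n\,d\omega/dz)=0$. Choose $\xi_1>0$ smaller than the minimum of $\xi$ on the base $\{u=u_0\}$. Let $g\in C^2$ be such that $g'$ has compact support in $(0,\xi_1)$. The map $\psi$ extends conformally across the open sides, so there $\partial D_n$ converges smoothly to $\partial D$. By \eqref{eq-revuz}, the boundary term in It\^o's formula for $g(\xi(Z^n))$ thus tends to zero in $L^1$. Writing $\xi_t=\xi(Z(t))$, we obtain in the limit
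\begin{equation}\label{eq-ito}
g(\xi_t)=g(\xi_0)+\int_0^tg'(\xi_s)\nabla\xi(Z)\cdot dB+\frac12\int_0^tg''(\xi_s)|\nabla\xi(Z)|^2\,ds .
\end{equation}
To avoid a clash of notation, the level $\xi_1$ is written $\xi_*$ from now on.

Let $\eps$ be small, and let $t_i=i\eta\eps^\gamma$, with a small constant $\eta$ to be chosen. Suppose that $\xi_{t_i}\in[\eps,2\eps]$. By \eqref{eq-ito}, until it leaves $(\eps/2,3\eps)$, the process $\xi_t$ is then a martingale whose bracket grows at a rate comparable to $\eps^{2-\gamma}$. The conditional probability that it leaves by time $t_{i+1}$ is at most $C\eta$. For small $\eta$, the stopped increment has second moment at least $c\eta\eps^2$ and fourth moment at most $C\eta^2\eps^4$. By the Paley--Zygmund inequality, its modulus exceeds $c\sqrt\eta\,\eps$ with a probability that is bounded below independently of $\eta$.

Fix $\eta$ small. Let $\mathcal N$ be the number of $i$ with $t_{i+1}\le1$ such that
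\[
\xi_{t_i}\in[\eps,2\eps],\qquad\xi_t\in(\eps/2,3\eps)\text{ on }[t_i,t_{i+1}],\qquad|\xi_{t_{i+1}}-\xi_{t_i}|\ge c\sqrt\eta\,\eps .
\]
By the preceding paragraph and \eqref{eq-asym}, $\E\mathcal N\ge c/\eps$.

To bound the second moment, let $M=\int\I_{\{\eps/2<\xi_s<3\eps\}}\nabla\xi(Z)\cdot dB$. Choose $g$ in \eqref{eq-ito} with $|g'|\le C\eps$, with $g''=1$ on $[\eps/2,3\eps]$, with $g''\ge0$ on $[0,\xi_*/2]$, and with $|g''|\le C\eps$ on $[\xi_*/2,\xi_*]$. Since $|\nabla\xi|$ is bounded where $\xi\ge\xi_*/2$,
\[
\langle M\rangle(1)\le C\eps+2\Bigl|\int_0^1g'(\xi_s)\nabla\xi(Z)\cdot dB\Bigr|,
\qquad\text{and so}\qquad\E\bigl[\langle M\rangle(1)^2\bigr]\le C\eps^2 .
\]
Now $c\eps^2\mathcal N\le\sum_{t_{i+1}\le1}|M(t_{i+1})-M(t_i)|^2$. The discrete and continuous Burkholder inequalities give $\E\mathcal N^2\le C/\eps^2$. By the Paley--Zygmund inequality, $\mathcal N\ge c/\eps$ with probability at least $c$.

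By \eqref{eq-asym}, each index counted by $\mathcal N$ has $|Z(t_{i+1})-Z(t_i)|\ge c\eps^{a/b}$ when $\eps$ is small. Therefore, with probability at least $c$,
\[
\sum_{t_{i+1}\le1}|Z(t_{i+1})-Z(t_i)|^2\ge c\,\eps^{2a/b-1}.
\]
The right side tends to infinity as $\eps\to0$, because $b>2a$. This proves part (1).

\subsection{An oscillating valley}

In part (2), the vertical coordinate $Z_2$ is a one-dimensional reflected Brownian motion \cite[Section 5.3]{KR}, and $|Z_1-Z_2\sin(1/Z_2)|\le Z_2/10$. Let $t_i=i\eps^4$. Let $\mathcal N$ be the number of $i$ with $[t_i,t_{i+1}]\subset[1/2,1]$ such that
\[
Z_2(t_i)\in[\eps,2\eps],\qquad|Z_2(t_{i+1})-Z_2(t_i)|\le30\eps^2,\qquad\Bigl|\sin\frac1{Z_2(t_{i+1})}-\sin\frac1{Z_2(t_i)}\Bigr|\ge\frac12 .
\]
Near $[\eps,2\eps]$, the function $\sin(1/y)$ completes a period over a length between $\eps^2$ and $30\eps^2$. Given the first condition, the other two therefore hold with probability at least $c$. Hence $\E\mathcal N\ge c\eps^{-3}$.

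The transition density of $Z_2$ at time $t$ is at most $Ct^{-1/2}$. So
\[
\E\mathcal N^2\le C\eps^{-3}+C\sum_{i<j}\eps^2(t_j-t_i)^{-1/2}\le C\eps^{-6}.
\]
Thus $\mathcal N\ge c\eps^{-3}$ with probability at least $c$. For small $\eps$, each counted index has $|Z_1(t_{i+1})-Z_1(t_i)|\ge\eps/4$. The quadratic sum is then at least $c/\eps$, which proves part (2).\qed

\appendix

\section{Elementary properties of the approximations}

\begin{proof}[Proof of Lemma \ref{lem-smooth}]
Write $\tilde h=\Im F$. The diffusion $Z^n$ has generator $\frac12\Delta$, with the boundary condition $h\partial_\n u=\tilde h\partial_\tg u$. The diffusion defined by \eqref{eq-rev} has generator $\frac12\Delta+\nabla\log h\cdot\nabla$, with the boundary condition $h\partial_\n v=-\tilde h\partial_\tg v$.

Let $u,v\in C^2(\overline D_n)$ satisfy these respective conditions. The Cauchy--Riemann equations give $\partial_\n h=-\partial_\tg\tilde h$. So Green's formula, applied to $u$ and $hv$, yields
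\[
\int_{D_n}\bigl(v\Delta u-u\Delta v-2u\nabla\log h\cdot\nabla v\bigr)h\,dA=-\int_{\partial D_n}\partial_\tg(uv\tilde h)\,|dz|=0 .
\]
By Schauder theory \cite[Theorem 6.31]{GT}, the two resolvents map smooth functions to such $u$ and $v$. They are therefore adjoint in $L^2(D_n,h\,dA)$. Hence $c_nh$ is invariant for both diffusions, and their stationary versions are time reversals of each other.

Both directions of reflection have normal component one. Apply It\^o's formula to $g(\dist(\cdot,\partial D_n))$, where $g'(x)=(1-x/\eps)^+$. It shows that, for either diffusion, the boundary process at time $t$ is the $L^1$ limit of $(2\eps)^{-1}$ times the time spent within $\eps$ of $\partial D_n$ up to $t$. This identifies $\hat L$. Together with stationarity, it also gives \eqref{eq-revuz}.
\end{proof}

\section{Tightness}

\begin{proof}[Proof of Proposition \ref{prop-tight}]
The function $k=\Re(1/F)\circ\varphi$ is positive and harmonic in $\DD$. So the measures $k(\rho e^{i\vartheta})\,d\vartheta$ converge weakly, as $\rho\to1$, to a measure $\mu$. If $\mu$ vanished on an arc, then $1/(F\circ\varphi)$ would extend analytically across that arc, with purely imaginary values. These values would have constant sign on a subarc, contrary to Assumption \ref{as-arc}. So $\mu$ charges every arc.

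Let $U$ be a primitive of $1/(\zeta F(\varphi(\zeta)))$ on the universal cover of $\DD\setminus\{0\}$, and let $u(\rho,\vartheta)=\Im U(\rho e^{i\vartheta})$. Then $\partial_\vartheta u=k>0$, and the mean of $u(\rho,\cdot)$ over $[0,2\pi]$ converges as $\rho\to1$. Hence $u(\rho,\cdot)$ converges, away from the atoms of $\mu$, to a strictly increasing function. Fix $\eps\in(0,1)$. By monotonicity and a periodic grid of nonatoms with spacing less than $\eps/8$, there are $\rho\in(1-\eps/2,1)$ and $\eta>0$ such that
\begin{equation}\label{eq-mono}
u(\rho'',\vartheta'')-u(\rho',\vartheta')>\eta\quad\text{whenever }\rho\le\rho',\rho''<1\text{ and }\vartheta''-\vartheta'\ge\eps/2 .
\end{equation}

Let $X^n=\psi(Z^n)$. On $\partial D_n$, the number $(U\circ\psi)'F\n=\psi'\n/\psi$ is real. So It\^o's formula for $\Im U(X^n)$ has no boundary term. While $|X^n|\ge1/2$, the increments of $\Im U(X^n)$ are therefore those of the martingale
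\[
M^n=\Im\int v(Z^n)\,dB,\qquad v=\frac{\psi'}{\psi F}\,\I_{\{|\psi|\ge1/2\}} .
\]
Note that $\int_D|v|^2h\,dA\le4\int_\DD k\,dA<\infty$. Let $\rho_*=(1+\rho)/2$, and choose $f\in C_c^\infty(D)$ with $f=\psi$ on $\{|\psi|\le\rho_*\}$.

Suppose that $|X^n(t)-X^n(s)|>\eps$. If $|X^n|\ge\rho$ on $[s,t]$, then the argument of $X^n$ changes by more than $\eps/2$, and \eqref{eq-mono} gives $|M^n(t)-M^n(s)|>\eta$. Otherwise, by continuity, $f(Z^n)$ has an increment of modulus $\rho_*-\rho$ within $[s,t]$. Since $\varphi$ is uniformly continuous, it now suffices to prove both assertions of the proposition for $M^n$ and for $f(Z^n)$.

For large $n$, $f(Z^n)$ is the sum of a Lipschitz process and a martingale with Lipschitz bracket, with constants independent of $n$. For $M^n$, split $v$ according to whether $|v|\le K$. This writes $M^n$ as the sum of two martingales. The first has a $K^2$-Lipschitz bracket. The mean bracket of the second tends to zero as $K\to\infty$, uniformly in $n$.

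Each component of a martingale with Lipschitz bracket is a Brownian motion run with a Lipschitz clock. Its modulus of continuity and its counts $N_r$ are thus dominated in law, uniformly in $n$, by those of one Brownian motion on a fixed interval. The remaining martingale is controlled by Doob's inequality and \eqref{eq-mart}. This proves tightness and uniform integrability.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCMR} K. Burdzy, Z.-Q. Chen, D. Marshall and K. Ramanan, Obliquely reflected Brownian motion in nonsmooth planar domains, \emph{Ann. Probab.} 45 (2017), 2971--3037.

\bibitem{BKR} K. Burdzy, W. Kang and K. Ramanan, The Skorokhod problem in a time-dependent interval, \emph{Stochastic Process. Appl.} 119 (2009), 428--452.

\bibitem{BM} K. Burdzy and D. Marshall, Non-polar points for reflected Brownian motion, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 29 (1993), 199--228.

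\bibitem{BT} K. Burdzy and E. Toby, A Skorohod-type lemma and a decomposition of reflected Brownian motion, \emph{Ann. Probab.} 23 (1995), 586--604.

\bibitem{CFW} Z.-Q. Chen, P. J. Fitzsimmons and R. J. Williams, Reflecting Brownian motions: quasimartingales and strong Caccioppoli sets, \emph{Potential Anal.} 2 (1993), 219--243.

\bibitem{DT} R. D. DeBlassie and E. H. Toby, On the semimartingale representation of reflecting Brownian motion in a cusp, \emph{Probab. Theory Related Fields} 94 (1993), 505--524.

\bibitem{DI} P. Dupuis and H. Ishii, SDEs with oblique reflection on nonsmooth domains, \emph{Ann. Probab.} 21 (1993), 554--580.

\bibitem{Fol1} H. F\"ollmer, Calcul d'It\^o sans probabilit\'es, \emph{Lecture Notes in Math.} 850, Springer, 1981, 143--150.

\bibitem{Fol2} H. F\"ollmer, Dirichlet processes, \emph{Lecture Notes in Math.} 851, Springer, 1981, 476--478.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, de Gruyter, 1994.

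\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HLS} J. M. Harrison, H. J. Landau and L. A. Shepp, The stationary distribution of reflected Brownian motion in a planar region, \emph{Ann. Probab.} 13 (1985), 744--757.

\bibitem{KR} W. Kang and K. Ramanan, A Dirichlet process characterization of a class of reflected diffusions, \emph{Ann. Probab.} 38 (2010), 1062--1105.

\bibitem{Kim} J. H. Kim, Stochastic calculus related to non-symmetric Dirichlet forms, \emph{Osaka J. Math.} 24 (1987), 331--371.

\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, \emph{Comm. Math. Phys.} 104 (1986), 1--19.

\bibitem{LRZ} P. Lakner, J. Reed and B. Zwart, On the roughness of the paths of RBM in a wedge, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019), 1566--1598.

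\bibitem{LZ} T. J. Lyons and W. A. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, \emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{Rog} L. C. G. Rogers, Brownian motion in a wedge with variable skew reflection, \emph{Trans. Amer. Math. Soc.} 326 (1991), 227--236.

\bibitem{VW} S. R. S. Varadhan and R. J. Williams, Brownian motion in a wedge with oblique reflection, \emph{Comm. Pure Appl. Math.} 38 (1985), 405--443.

\bibitem{Wil} R. J. Williams, Reflected Brownian motion in a wedge: semimartingale property, \emph{Z. Wahrsch. Verw. Gebiete} 69 (1985), 161--176.

\end{thebibliography}

\end{document}
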